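\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{parskip}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathbb W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\LV}{\mathrm{LV}}
\newcommand{\Disj}{\mathrm{Disj}}
\newcommand{\MD}{\mathrm{MaxDisj}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm d}

\begin{document}
\title[Exact fractal geometry of difference profiles]{The exact Hausdorff measure of KPZ difference profiles, at all times and from all initial data}
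\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Basu, Ganguly and Hammond proved that the difference of two Airy$_2$ processes coupled via the Airy sheet is locally constant off a set of Hausdorff dimension one-half. We show that, almost surely, for all times and all pairs of initial data at once, the difference of two height profiles driven by the directed landscape has total variation equal to twice the Hausdorff measure, in the gauge $\sqrt{2r\log\log(1/r)}$, of its set of local variation. We also prove a planar version: on every time horizon, the shock measure equals this Hausdorff measure restricted to the endpoint pairs joined by two disjoint geodesics. In particular the dimension one-half has no exceptional times, as Bates, Ganguly and Hammond predicted. Finally, we show that the probability of $k$ disjoint geodesics between two intervals of length $\e$ is asymptotic to $C_k\e^{(k^2-1)/2}$, and that $C_2=4\sqrt{2/\pi}$.
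\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{KPZ universality and weight differences}
In planar last passage percolation, geodesics with nearby endpoints tend to merge. Suppose that we compare the weights of geodesics from two given points to a common endpoint that moves along a horizontal line. Whenever the two geodesics merge before arrival, a small movement of the endpoint changes both weights equally. In the scaling limit of the Kardar--Parisi--Zhang [KPZ] universality class, the weight difference therefore varies only on a sparse random set. The main theorem of Basu, Ganguly and Hammond \cite{BGH} states that, for given starting points and a given ending time, this set almost surely has Hausdorff dimension one-half.

A property that holds almost surely at each time may fail at exceptional times. This happens for uniqueness of the maximizer of the KPZ fixed point; see \cite{DaMax}. We will show that it does not happen here, either for the dimension or for the exact Hausdorff measure, and that the two starting points may be replaced by arbitrary initial data.

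\subsection{The directed landscape: geodesics and their weight}
The directed landscape of Dauvergne, Ortmann and Vir\'ag \cite{DOV} is a random continuous function $\cL(x,s;y,t)$ of $x,y\in\R$ and $s<t$. It is the scaling limit of the geodesic weight from $(x,s)$ to $(y,t)$ in Brownian last passage percolation. It satisfies
\begin{equation}\label{e.comp}
\cL(x,s;y,t)=\max_{z\in\R}\big(\cL(x,s;z,m)+\cL(z,m;y,t)\big),\qquad s<m<t,
\end{equation}
and its restrictions to non-overlapping time intervals are independent. Its law is preserved by translations, by the scaling $q\cL(q^{-2}x,q^{-3}s;q^{-2}y,q^{-3}t)$, and by the flip $\hat\cL(x,s;y,t)=\cL(-y,-t;-x,-s)$. The Airy sheet is $\cS(x,y)=\cL(x,0;y,1)$. The sheet called $W$ in \cite{BGH} is $2^{-1/2}\cS$.

A \emph{geodesic} is a continuous $\gamma:[s,t]\to\R$ such that $\sum_i\cL(\gamma(t_{i-1}),t_{i-1};\gamma(t_i),t_i)$ equals $\cL(\gamma(s),s;\gamma(t),t)$ for every partition $(t_i)$ of $[s,t]$. An initial condition $f:\R\to\R\cup\{-\infty\}$ evolves by
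$$
h_{s,t}f(y)=\sup_{x\in\R}\big(f(x)+\cL(x,s;y,t)\big).
$$
The \emph{increment} of a function $F$ on the rectangle $[x_1,x_2]\times[y_1,y_2]$ is
$$
F(x_1,y_1)+F(x_2,y_2)-F(x_1,y_2)-F(x_2,y_1).
$$
The increments of $\cL(\cdot,s;\cdot,t)$ are non-negative. They define a locally finite measure $\mu_{s,t}$ on $\R^2$, the \emph{shock measure}.

For $x_1\le x_2$, let $\Disj_{s,t}(x_1,x_2)$ be the set of $y$ for which there are geodesics from $(x_1,s)$ and from $(x_2,s)$ to $(y,t)$ that do not meet during $(s,t)$. Let $\Disj_{s,t}=\{(x,y):y\in\Disj_{s,t}(x,x)\}$. For $F:\R\to\R$, the set of \emph{local variation} $\LV(F)$ consists of the points having no neighbourhood on which $F$ is constant.

\subsection{Earlier work on difference profiles}
The theorem of \cite{BGH} says that $\LV(\cS(1,\cdot)-\cS(-1,\cdot))$ has dimension one-half. Bates, Ganguly and Hammond \cite[Theorems 1.9 and 1.10]{BaGH} showed that $\Disj_{s,t}(x_1,x_2)$ and $\Disj_{s,t}$ have this dimension when the parameters are fixed. They predicted that both statements hold on all time horizons simultaneously, and left this open.

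Ganguly and Hegde \cite{GH} compared the difference profile to Brownian local time. Dauvergne \cite{DaIso} then proved that it is locally absolutely continuous with respect to the running maximum of a Brownian motion. The exact Hausdorff measure of the Brownian zero set is known from Taylor and Wendel \cite{TW} and Perkins \cite{Perkins}. Dauvergne's result thus determines the exact measure for two fixed starting points at fixed times, and he uses this to recover $\cL$ from its geodesics. This is the closest earlier work to ours. Busani, Sepp\"al\"ainen and Sorensen \cite{BSS} obtained dimension one-half for Busemann functions on a fixed time level. Ganguly and Zhang \cite{GZ} found the dimensions $5/3$ and $2/3$ for the space-time and temporal sets of local variation.

\subsection{The main results, concerning exact Hausdorff measure}
Let $\varphi$ be a continuous increasing function with $\varphi(0)=0$ and
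$$
\varphi(r)=\sqrt{2r\log\log(1/r)}\qquad\text{for small } r>0 .
$$
Let $\cH(A)=\lim_{\delta\searrow0}\inf\sum_i\varphi(\mathrm{diam}\,U_i)$, where the infimum is over countable covers of $A$ by sets of diameter at most $\delta$. In $\R^2$ we use the $\ell^1$ metric; the Euclidean metric would alter $\cH$ by a factor of at most $2^{1/4}$.

\begin{theorem}\label{t.main}
Almost surely, the following holds for all $s<t$ and all $f,g:\R\to\R\cup\{-\infty\}$ such that $h_{s,t}f$ and $h_{s,t}g$ are real-valued. Set $\Delta=h_{s,t}f-h_{s,t}g$.
\begin{enumerate}
\item The function $\Delta$ is continuous, and every compact interval is a finite union of intervals on which $\Delta$ is monotone.
\item For every Borel $A\subseteq\R$, the total variation measure of $\Delta$ satisfies
$$
|\dd\Delta|(A)=2\,\cH\big(A\cap\LV(\Delta)\big).
$$
\item Every open set that meets $\LV(\Delta)$ does so in a set of Hausdorff dimension one-half.
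\end{enumerate}
\end{theorem}

No regularity is asked of $f$ and $g$. Since there is a single null set, the data and the times may depend on $\cL$ in any way. The next theorem lets both endpoints vary.

\begin{theorem}\label{t.plane}
Almost surely, for all $s<t$, $x_1<x_2$ and $y_1<y_2$, the rectangle $Q=[x_1,x_2]\times[y_1,y_2]$ satisfies
$$
\mu_{s,t}(Q)=2\,\cH\big([y_1,y_2]\cap\Disj_{s,t}(x_1,x_2)\big)=\cH\big(Q\cap\Disj_{s,t}\big)=\cH\big(Q\cap\supp\mu_{s,t}\big).
$$
Moreover, all of the sets $\Disj_{s,t}(x_1,x_2)$ and $\Disj_{s,t}$ have Hausdorff dimension one-half.
\end{theorem}

The last sentence confirms both parts of the prediction in \cite{BaGH}. To our knowledge, the planar identities are new even at fixed times. The second theorem of \cite{BGH} concerns the probability of disjoint geodesics with nearby endpoints. Its sharp form is Theorem~\ref{t.rare}, stated in the next section.

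\section{Stationary pairs and geodesic coalescence; and an overview of the argument}

We state the inputs for the main results, outline their use, state Theorem~\ref{t.rare}, and record some facts about geodesics. The letters $C$ and $c$ denote positive constants that may change from line to line, and $|A|$ is the Lebesgue measure of $A\subseteq\R$.

\subsection{Stationary pairs and the shape of the landscape}
Let $B_1$ and $B_2$ be independent two-sided Brownian motions of variance two, with drifts $-1$ and $1$. A \emph{stationary pair} is a copy of $(b^-,b^+)$, where
\begin{equation}\label{e.pair}
b^-=B_1,\qquad b^+(x)=B_1(x)+\sup_{y\le x}(B_2-B_1)(y)-\sup_{y\le0}(B_2-B_1)(y).
\end{equation}
This is a two-curve marginal of the stationary horizon. Note that $b^\pm(x)=\pm x+o(|x|)$.

\begin{theorem}[{\cite[Theorem 2.1]{BSS}}]\label{t.stat}
If a stationary pair is independent of $\cL$ then, for given $s<t$, the two functions $h_{s,t}b^\pm-h_{s,t}b^\pm(0)$ form a stationary pair.
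\end{theorem}

We also need a weak form of \cite[Corollary 10.7]{DOV}. Almost surely, for every $R$ there is a finite $C$ such that
\begin{equation}\label{e.shape}
\Big|\cL(x,s;y,t)+\frac{(x-y)^2}{t-s}\Big|\le C(1+|x|+|y|)^{1/2}\quad\text{for } x,y\in\R,\ -R\le s<t\le R.
\end{equation}

\subsection{Coalescence of geodesics}
\begin{theorem}\label{t.geo}
Almost surely, the following hold for all $s<t$.
\begin{enumerate}
\item \cite[Lemma 13.2]{DOV} Any points $(x,s)$ and $(y,t)$ are joined by a leftmost and a rightmost geodesic.
\item \cite[Lemma 3.1]{DSV} Any sequence of geodesics on $[s,t]$ with bounded endpoints has a uniformly convergent subsequence.
\item \cite[Theorem 1.18]{BaGH} For each $R$ there is $\delta>0$ such that any two geodesics on $[s,t]$ with endpoints in $[-R,R]$ and at uniform distance less than $\delta$ meet.
\item \cite[Theorem 1]{Bhatia} The restriction of a geodesic on $[s,t]$ to a compact subinterval of $(s,t)$ is the only geodesic between its endpoints.
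\end{enumerate}
\end{theorem}

\subsection{An outline of the main proof}
At a given time, the difference of an evolved stationary pair is exactly a Brownian running maximum, so its inverse is a subordinator. This inverse is H\"older continuous in time, in the supremum norm. At resolution $2^{-n}$, therefore, $2^{O(n)}$ subordinators approximate the inverses at all times. The Hausdorff measure of a subordinator's range is governed by counts of intervals on which it grows unusually slowly. These counts are concentrated enough for a union bound. The strategy is modelled on Perkins's treatment \cite{Perkins} of all level sets of Brownian motion.

We then pass from stationary data to all data. With positive probability, a stationary pair has tall peaks at two prescribed places. By coalescence, it then evolves locally as two point sources do. A single independent sequence of stationary pairs thus reproduces every difference profile, piece by piece.

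For the planar result we cut at an intermediate time. The shock measure lies on finitely many monotone curves, and the two coordinates of each are built from the independent past and future. In the $\ell^1$ metric, such a curve is isometric to the range of a sum of two inverse profiles. The one-dimensional argument applies to that sum.

\subsection{Sharp asymptotics for the rarity of disjoint geodesics}
Let $\MD(\e)$ be the greatest number of pairwise disjoint geodesics from $[0,\e]\times\{0\}$ to $[0,\e]\times\{1\}$. In Brownian last passage percolation, Hammond \cite{HaExp} bounded the probability of $k$ such paths by $\e^{(k^2-1)/2-o(1)}$ and conjectured that the exponent is sharp. The case $k=2$ was proved in \cite{BGH}. Dauvergne and Syed \cite[Theorem 1.5]{DS} recently settled the conjecture by showing that
\begin{equation}\label{e.DS}
\PP\big(\MD(\e)\ge k\big)\ge c_k\e^{(k^2-1)/2}\qquad\text{for }\e\in(0,1),
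\end{equation}
with $c_k>0$. We remove the correction from the upper bound and prove that there is a limiting constant.

\begin{theorem}\label{t.rare}
For every $k\ge2$, the limit
$$
C_k=\lim_{\e\searrow0}\,\e^{-(k^2-1)/2}\,\PP\big(\MD(\e)\ge k\big)
$$
exists and lies in $(0,\infty)$. Moreover, $C_2=4\sqrt{2/\pi}$.
\end{theorem}

We do not evaluate $C_k$ in closed form for $k\ge3$.

\subsection{Geodesic basics}\label{s.basics}
A point $z$ attains the maximum in \eqref{e.comp} precisely when some geodesic from $(x,s)$ to $(y,t)$ visits $(z,m)$. In that case, any concatenation of geodesics for the two legs is a geodesic.

Let $x_1<x_2$ and $y_1<y_2$. Geodesics on $[s,t]$ from $x_1$ to $y_2$ and from $x_2$ to $y_1$ must cross. Exchanging their final parts shows that the increment on $[x_1,x_2]\times[y_1,y_2]$ is non-negative and that, if it is zero, both exchanged paths are geodesics. The reverse exchange completes the proof of the following criterion:
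\begin{equation}\label{e.cross}
\begin{gathered}
\mu_{s,t}([x_1,x_2]\times[y_1,y_2])=0\text{ if and only if}\\
\text{some geodesic from $x_1$ to $y_1$ meets some geodesic from $x_2$ to $y_2$.}
\end{gathered}
\end{equation}
The next lemma is a familiar form of coalescence, in the spirit of Hammond's patchwork quilt \cite{HaPatch}.

\begin{lemma}\label{l.finite}
Almost surely, for all $s<m<t$ and $R>0$, the geodesics on $[s,t]$ with endpoints in $[-R,R]$ take only finitely many values at time $m$.
\end{lemma}
{\bf Proof.} Otherwise, Theorem~\ref{t.geo}(2) provides a uniformly convergent sequence $\gamma_n$ of such geodesics with distinct values at time $m$. Apply part (3) of that theorem on a compact subinterval of $(s,m)$ and on one of $(m,t)$. For large $n$, $\gamma_n$ and $\gamma_{n+1}$ meet during both. By part (4), they agree at time $m$, a contradiction. \qed

List these values as $z_1<\dots<z_N$, and set $F_i(x)=\cL(x,s;z_i,m)$ and $G_i(y)=\cL(z_i,m;y,t)$. Then
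\begin{equation}\label{e.rank}
\cL(x,s;y,t)=\max_{1\le i\le N}\big(F_i(x)+G_i(y)\big)\qquad\text{for }x,y\in[-R,R].
\end{equation}
Let $\kappa_-(x,y)$ and $\kappa_+(x,y)$ be the least and greatest maximizing indices. They record where the leftmost and rightmost geodesics are at time $m$. For $i<j$, the functions $F_j-F_i$ and $G_j-G_i$ are non-decreasing, so $\kappa_\pm$ are non-decreasing in each variable. By continuity, $\kappa_+$ is upper semicontinuous and $\kappa_-$ is lower semicontinuous.

\begin{lemma}\label{l.disj}
Almost surely, for all $s<t$ and $x_1<x_2$, the following hold, where $v=\cL(x_2,s;\cdot,t)-\cL(x_1,s;\cdot,t)$.
\begin{enumerate}
\item $\LV(v)\subseteq\Disj_{s,t}(x_1,x_2)$ and $\supp\mu_{s,t}\subseteq\Disj_{s,t}$.
\item An interval on which $v$ is constant contains at most countably many points of $\Disj_{s,t}(x_1,x_2)$.
\end{enumerate}
\end{lemma}
{\bf Proof. (1).} Allow $x_1\le x_2$, and let $y\notin\Disj_{s,t}(x_1,x_2)$. The leftmost geodesic from $x_1$ to $y$ meets the rightmost one from $x_2$ to $y$ at some time $m\in(s,t)$. Use this $m$ and a large $R$ in \eqref{e.rank}, so that $\kappa_-(x_1,y)=\kappa_+(x_2,y)$. One index is then the unique maximizer on $[x_1,x_2]\times\{y\}$, and hence on a neighbourhood of this segment. The measure $\mu_{s,t}$ vanishes there, which gives both inclusions.

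{\bf (2).} Let $v$ be constant on $[y_-,y_+]$. Take geodesics from $x_1$ to $y_+$ and from $x_2$ to $y_-$, and split them at a common point $p=(z,r)$. This gives initial parts $\alpha_i$ from $x_i$ and final parts $\beta_\pm$ to $y_\pm$. Since the increment on $[x_1,x_2]\times[y_-,y_+]$ is zero, all four concatenations $\alpha_i\circ\beta_\pm$ are geodesics.

Let $y\in(y_-,y_+)$ be reached from $x_1$ and $x_2$ by geodesics $\gamma_1$ and $\gamma_2$ that do not meet during $(s,t)$. Each $\gamma_i$ meets $\beta_-$ or $\beta_+$ during $[r,t)$. Let $\eta_i$ run from $p$ along that path until the meeting, and then along $\gamma_i$. Then $\alpha_i\circ\eta_i$ is a geodesic. So $\eta_1$ and $\eta_2$ are geodesics from $p$ to $(y,t)$, and $\alpha_1\circ\eta_2$ is a geodesic too. The paths $\eta_i$ take distinct values $w_1<w_2$ at some rational time $q\in(r,t)$. Give $y$ the label $(q,w_1,w_2)$.

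By Lemma~\ref{l.finite}, there are countably many labels. Suppose that $y<y'$ share one. Consider the geodesics just built from $x_1$ through $p$ and $w_2$ to $y$, and from $x_1$ through $p$ and $w_1$ to $y'$. They agree at time $r>s$, differ at time $q$, and meet again before time $t$. This contradicts Theorem~\ref{t.geo}(4). \qed

\section{The proofs of the main theorems}

We first reduce Theorem~\ref{t.main} to two propositions. The first four subsections prove these, and the last two prove Theorems~\ref{t.plane} and~\ref{t.rare}.

For a continuous non-decreasing surjection $v:\R\to\R$, set $v^{-1}(\ell)=\max\{y:v(y)\le\ell\}$. This function is strictly increasing, and it carries Lebesgue measure to $\dd v$. Its range differs from $\LV(v)$ by a countable set.

Take a stationary pair independent of $\cL$ and, with $h_{0,0}$ the identity, set
$$
D_t=\tfrac12\big(h_{0,t}b^+-h_{0,t}b^-\big),\qquad\tau_t=D_t^{-1},\qquad t\ge0 .
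$$
The curves $t\mapsto\tau_t(\ell)$ are competition interfaces; compare \cite{RV}.

\begin{lemma}\label{l.holder}
Almost surely, every $D_t$ is a continuous non-decreasing surjection. For every $t>0$ and bounded interval $J$, there is a finite $C$ such that
$$
|\tau_t(\ell)-\tau_r(\ell)|\le C(t-r)^{1/2}\qquad\text{for }\ell\in J,\ 0\le r<t.
$$
\end{lemma}
{\bf Proof.} By \eqref{e.shape} and the growth of $b^\pm$, the function $h_{0,r}b^\pm(y)$ is jointly continuous for $r>0$ and equals $\pm y+o(|y|)$ for each $r$. For the same reasons,
\begin{equation}\label{e.linear}
|h_{0,r}b^\pm(y)|\le C(1+|y|)\qquad\text{for }y\in\R,\ r\in[0,t].
\end{equation}
Theorem~\ref{t.stat} shows that $D_r$ is non-decreasing for rational $r$, and continuity extends this to all $r$.

By \eqref{e.comp}, $h_{0,t}b^\pm(y)=\max_x\big(h_{0,r}b^\pm(x)+\cL(x,r;y,t)\big)$. Let $x^\pm$ be maximizers. Using each as a candidate in the other problem gives $D_r(x^-)\le D_t(y)\le D_r(x^+)$. Comparing with the candidate $x=y$ gives $(x^\pm-y)^2\le C(t-r)(1+|x^\pm|+|y|)$. So, for $y$ in a bounded set, $|x^\pm-y|\le\eta:=C(t-r)^{1/2}$, and
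$$
D_r(y-\eta)\le D_t(y)\le D_r(y+\eta).
$$
Inverting these inequalities proves the lemma. \qed

\begin{proposition}[Stationary data, all times]\label{p.core}
Let $d\in\{1,2\}$, and let $(\tau^i_t)_{t\ge0}$, $1\le i\le d$, be independent copies of $(\tau_t)_{t\ge0}$. Almost surely, for all $t_i>0$ and $c_i\in\R$, the function
$$
\sigma(\ell)=\sum_{i=1}^d\tau^i_{t_i}(c_i+\ell)
$$
satisfies $\cH(\sigma(A))=d\,|A|$ for every Borel $A\subseteq\R$.
\end{proposition}

Now take an independent sequence of stationary pairs $b_j^\pm$, independent of $\cL$, and set $D^{m,j}_t=\frac12(h_{m,t}b_j^+-h_{m,t}b_j^-)$.

\begin{proposition}[Stationary patches]\label{p.patch}
Almost surely, for all rational $m$, all $t>m$ and all $z_-<z_+$, every compact interval is a finite union of closed intervals on each of which
$$
\cL(z_+,m;\cdot,t)-\cL(z_-,m;\cdot,t)-2D^{m,j}_t
$$
is constant for some $j$.
\end{proposition}

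{\bf Proof of Theorem~\ref{t.main}.} By Proposition~\ref{p.core} with $d=1$, almost surely every $D=D^{m,j}_t$ with $m$ rational satisfies
\begin{equation}\label{e.D}
\dd D(A)=\cH(A\cap\LV(D))\qquad\text{for all Borel }A.
\end{equation}
We work on this event and those of the preceding results. None of them depends on $s,t,f$ or $g$.

Let $y\in[-R_0,R_0]$. We have
$$
f(x)+\cL(x,s;y,t)\le h_{s,t}f(R_0+1)+\cL(x,s;y,t)-\cL(x,s;R_0+1,t).
$$
By \eqref{e.shape}, this tends to $-\infty$ as $x\to\infty$, uniformly in $y$. The point $-R_0-1$ treats $x\to-\infty$. Also, $h_{s,t}f$ is bounded below on $[-R_0,R_0]$, since $f$ is finite somewhere. The supremum defining it may therefore be restricted to $|x|\le R$ for some $R\ge R_0$, and likewise for $g$.

Apply \eqref{e.rank} with a rational $m\in(s,t)$. On $[-R_0,R_0]$, we obtain $h_{s,t}f=\max_i(a_i+G_i)$, where $a_i=\sup_{[-R,R]}(f+F_i)$ is finite. The greatest maximizing index is non-decreasing in $y$. The same is true for $g$. Hence $\Delta$ is continuous, and $[-R_0,R_0]$ splits into finitely many intervals on each of which $\Delta$ differs by a constant from some $G_j-G_i$. By Proposition~\ref{p.patch}, we may refine the splitting so that, on each piece, $\Delta$ is constant or differs by a constant from $\pm2D$, with $D$ as in \eqref{e.D}. This proves (1) and (2).

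If a bounded open set $U$ meets $\LV(\Delta)$, then $0<|\dd\Delta|(U)<\infty$. So $U\cap\LV(\Delta)$ has positive and finite $\cH$-measure, and (3) follows. \qed

\subsection{Approximation by finitely many subordinators}
We begin the proof of Proposition~\ref{p.core}. The map $A\mapsto\cH(\sigma(A))$ is a Borel measure, because $\sigma$ is strictly increasing. Since the shifts $c_i$ are arbitrary, it suffices to prove that
\begin{equation}\label{e.goal}
\cH\big(\sigma([0,\lambda))\big)=d\lambda\qquad\text{for }\lambda\in\{1,\tfrac12,\tfrac14,\dots\}.
\end{equation}
Let $B$ be a standard Brownian motion, and let $T(\ell)=\inf\{y\ge0:B(y)+y>\ell\}$. For given $r$ and $y_0$, Theorem~\ref{t.stat} and the strong Markov property show that $\ell\mapsto\tau_r(D_r(y_0)+\ell)$, $\ell\ge0$, has the increments of the subordinator $T$.

Set $\psi(h)=h^2/(2\log\log(1/h))$. Then $\varphi(a^2\psi(h))\sim ah$ as $h\searrow0$, for each $a>0$.

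\begin{lemma}\label{l.sub}
\begin{enumerate}
\item For $a>0$, $\PP\big(T(h)\le a^2\psi(h)\big)=(\log h^{-1})^{-1/a^2+o(1)}$ as $h\searrow0$.
\item $\PP(T(h)>r)\le hr^{-1/2}$.
\item With probability at least $1-e^{-ck}$, the set $T([0,h])$ can be covered by $k$ intervals of length $h^2$. Here $c$ is universal.
\end{enumerate}
\end{lemma}
{\bf Proof.} By reflection, $\PP(|B(r)|>h)\le\PP(T(h)\le r)\le\PP(|B(r)|\ge h-r)$, which gives (1) and (2). For (3), set $\ell_0=0$ and $\ell_{j+1}=\inf\{\ell:T(\ell)>T(\ell_j)+h^2\}$. One interval covers $T([\ell_j,\ell_{j+1}))$. The differences $\ell_{j+1}-\ell_j$ are independent, and each exceeds $h$ with probability at least $\PP(T(2h)\le h^2)\ge\PP(|B(1)|>2)$. \qed

Let $\delta_n=2^{-5n}$. Let $\cT^i_n$ be the family of processes
$$
\ell\mapsto\tau^i_r\big(D^i_r(-n)+u+\ell\big),\qquad\ell\ge-1,
$$
indexed by $r\in2^{-11n}\Z\cap[0,n]$ and $u\in\delta_n\Z\cap[1,2^n]$. Let $\Sigma_n$ consist of the sums of one member of each $\cT_n^i$. Members of $\cT^i_n$ have the increments of $T$. By independence, members of $\Sigma_n$ have those of $\ell\mapsto T(d\cdot\ell)$. These families have $2^{O(n)}$ members, so the Borel--Cantelli lemma gives the following principle.

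\begin{quote}
$(*)$ If a property fails for each member with probability at most $Ce^{-cn^2}$, then almost surely it holds for every member once $n$ is large.
\end{quote}

Now consider any $\sigma$ as in Proposition~\ref{p.core}. For large $n$, choose a grid time $r<t_i$ with $t_i-r\le2^{-11n}$. Then $c_i-D^i_r(-n)\le2^n$ by \eqref{e.linear}. This quantity is also at least one, because $\tau^i_r(c_i-1)>-n$ by Lemma~\ref{l.holder}. Round it down to $u\in\delta_n\Z$. By Lemma~\ref{l.holder} again, we obtain $\tilde\tau^i\in\cT^i_n$ and $e_i\in[0,\delta_n)$ with
\begin{equation}\label{e.approx}
\big|\tau^i_{t_i}(c_i+\ell)-\tilde\tau^i(\ell+e_i)\big|\le\delta_n\qquad\text{for }\ell\in[0,1].
\end{equation}
Write $\osc(F,I)=\sup_IF-\inf_IF$. Let $I^+$ and $I^-$ be the closed intervals obtained by moving both ends of an interval $I$ outwards and inwards by $\delta_n$. By monotonicity, $\tilde\sigma=\sum_i\tilde\tau^i\in\Sigma_n$ satisfies
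\begin{equation}\label{e.osc}
\osc(\tilde\sigma,I^-)-4\delta_n\le\osc(\sigma,I)\le\osc(\tilde\sigma,I^+)+4\delta_n
\end{equation}
for all intervals $I\subseteq[0,1]$ of length at least $2\delta_n$. How large $n$ must be depends on $\sigma$. The null sets below concern only the families $\cT_n^i$ and $\Sigma_n$, so they do not.

\subsection{The upper bound on Hausdorff measure}
Fix a rational $a>1$. Dyadic intervals of generation $j$ have the form $[i2^{-j},(i+1)2^{-j})\subseteq[0,1)$. Given $\tilde\sigma\in\Sigma_n$, call a dyadic interval $I$ of generation between $n$ and $2n$ \emph{cheap} if
$$
\osc(\tilde\sigma,I^+)\le a^4\psi(d|I|).
$$
Call an interval of generation $2n$ \emph{stranded} if it lies in no cheap interval.

We claim that a given interval is stranded with probability at most $n^{-5}$, for large $n$. Let $g=\lceil8\log_2n\rceil$ and $L=\lfloor n/g\rfloor$. For $0\le j\le L$, let $I_j$ be its ancestor of generation $n+jg$. The variables
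$$
X_j=\osc(\tilde\sigma,I_j^+)-\osc(\tilde\sigma,I_{j+1}^+),\qquad0\le j<L,
$$
are independent, and $X_j$ is stochastically smaller than $T(d|I_j|)$. By Lemma~\ref{l.sub}(1), each event $X_j\le a^2\psi(d|I_j|)$ has probability at least $n^{-1/a}$. The probability that none occurs is thus at most $\exp(-Ln^{-1/a})$. By Lemma~\ref{l.sub}(2),
$$
\sum_{j<L}\PP\Big(\osc(\tilde\sigma,I_{j+1}^+)>(a^4-a^2)\psi(d|I_j|)\Big)\le Cn^{-7}(\log n)^{1/2}.
$$
Outside these exceptional events some $I_j$ is cheap, which proves the claim.

Consider the stranded proportion of each interval of generation $n$. These proportions lie in $[0,1]$ and are independent along alternate intervals. By Hoeffding's inequality, the total stranded length exceeds $2n^{-5}$ with probability at most $2\exp(-2^nn^{-10})$. We now use $(*)$ and Lemma~\ref{l.sub}(3). Almost surely, for large $n$:
\begin{itemize}
\item for every $\tilde\sigma\in\Sigma_n$, the stranded intervals have total length at most $2n^{-5}$;
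\item for every $\tilde\tau\in\cT^i_n$ and every $I$ of generation $2n$, the set $\tilde\tau(I^+)$ is covered by $n^2$ intervals of length $|I^+|^2$.
\end{itemize}

Take any $\sigma$, with its approximation $\tilde\sigma$. The maximal cheap intervals and the stranded intervals inside $[0,\lambda)$ partition that interval. If $I$ is cheap, then \eqref{e.osc} gives $\varphi(\osc(\sigma,I))\le a^3d|I|$ for large $n$.

If $I$ is stranded, then \eqref{e.approx} shows that each $\tau^i_{t_i}(c_i+I)$ is covered by $n^2$ intervals of length $2|I|^2$. By monotonicity, $I$ splits into at most $2n^2$ intervals on each of which every summand of $\sigma$ oscillates by at most $2|I|^2$. So $\sigma(I)$ has a cover whose $\varphi$-sum is at most $2n^2\varphi(4|I|^2)\le n^3|I|$.

We have covered $\sigma([0,\lambda))$ by sets of vanishing diameter with $\varphi$-sum at most $a^3d\lambda+2n^{-2}$. Letting $n\to\infty$ and then $a\searrow1$ gives the upper bound in \eqref{e.goal}.

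\subsection{The matching lower bound}
Fix a rational $a\in(0,1)$ and an integer $K\ge3/(1-a)$. Call a short interval $I\subseteq[0,1]$ of positive length \emph{compressed} if $\osc(\sigma,I)\le a^6\psi(d|I|)$.

Suppose that $I$ is compressed and that $|I|\in[2^{-n},2^{1-n})$, with $n$ large. Then $I^-$ contains a closed interval $I'$ with endpoints in $K^{-1}2^{-n}\Z$ and with $|I'|\ge a|I|$. Since $\psi(d|I'|)\ge(a^2-o(1))\psi(d|I|)$, \eqref{e.osc} gives
\begin{equation}\label{e.comp2}
\osc(\tilde\sigma,I')\le a^2\psi(d|I'|).
\end{equation}
For a given member of $\Sigma_n$, consider all the grid intervals $I'\subseteq[0,1]$ with lengths in $[a2^{-n},2^{1-n}]$. By Lemma~\ref{l.sub}(1), each satisfies \eqref{e.comp2} with probability at most $n^{-1/a}$. They split into at most $4K^2$ classes, each consisting of $O(2^n)$ non-overlapping intervals. By Hoeffding's inequality in each class, at most $C2^nn^{-1/a}$ of them satisfy \eqref{e.comp2}, except with probability $C\exp(-c2^nn^{-2/a})$. By $(*)$, this bound almost surely holds throughout $\Sigma_n$ for large $n$.

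It follows that, for every $\sigma$ and for large $n$, the compressed intervals with lengths in $[2^{-n},2^{1-n})$ lie in a set of measure at most $Cn^{-1/a}$. This bound is summable. So the union of the compressed intervals shorter than $h$ has measure tending to zero with $h$.

Now let $(U_j)$ be a cover of $\sigma([0,\lambda))$ by intervals of length at most $\delta$. The intervals $I_j=\{\ell\in[0,\lambda):\sigma(\ell)\in U_j\}$ cover $[0,\lambda)$. Since $\sigma$ is strictly increasing, their lengths tend to zero uniformly as $\delta\searrow0$. The ones that are not compressed thus have total length at least $\lambda-o(1)$. Each of them of positive length satisfies
$$
\varphi(|U_j|)\ge\varphi\big(a^6\psi(d|I_j|)\big)\ge a^4d|I_j|
$$
when $\delta$ is small. Hence $\cH(\sigma([0,\lambda)))\ge a^4d\lambda$. Letting $a\nearrow1$ proves \eqref{e.goal}, and so Proposition~\ref{p.core}. \qed

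\subsection{Stationary pairs reproduce point sources}
\begin{lemma}\label{l.peak}
Let $K>0$, and let $I_-$ and $I_+$ be disjoint compact intervals of positive length, with $I_-$ on the left. With positive probability, a stationary pair satisfies, for both signs,
\begin{equation}\label{e.peak}
\max_{I_\pm}b^\pm\ge K+\sup_{x\notin I_\pm}\big(b^\pm(x)-2|x|\big).
\end{equation}
\end{lemma}
{\bf Proof.} Let $\chi_0:\R\to[0,1]$ be smooth, supported in $I_-$, and equal to one somewhere. Let $\chi_1$ and $\chi_2$ be smooth and non-decreasing, equal to zero to the left of $I_+$ and to two to its right, with $\chi_1-\chi_2=2$ somewhere. In \eqref{e.pair}, add $H(\chi_0-\chi_2)$ to $B_1$ and add $H(\chi_0+\chi_1-\chi_2)$ to $B_2$. By the Cameron--Martin theorem, the new law of the increments is equivalent to the old. Additive constants do not affect \eqref{e.peak}.

Up to such constants, $b^-$ becomes $B_1+H(\chi_0-\chi_2)$, and $b^+$ becomes $e_H+H(\chi_0+\chi_1-\chi_2)$. Here
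$$
B_2(x)\le e_H(x)\le B_1(x)+\sup_{y\le x}(B_2-B_1)(y),
$$
because $\chi_1$ is non-decreasing. Both bounds are $x+o(|x|)$ and do not involve $H$. The function $\chi_0-\chi_2$ reaches one on $I_-$ and is at most zero elsewhere. The function $\chi_0+\chi_1-\chi_2$ reaches two on $I_+$ and is at most one elsewhere. So the modified pair satisfies \eqref{e.peak} with probability tending to one as $H\to\infty$. \qed

{\bf Proof of Proposition~\ref{p.patch}.} By Lemma~\ref{l.peak}, almost surely, for all integers $K$ and all $I_\pm$ with rational endpoints, some $b^\pm_j$ satisfies \eqref{e.peak}. By compactness, it suffices to show that, for each $y_0$, the assertion holds on $[y_0,y_0+\delta]$ and on $[y_0-\delta,y_0]$ for some $\delta>0$.

Apply \eqref{e.rank} between times $m$ and $t$, with $R$ large. The index $\kappa_+$ is monotone and upper semicontinuous. So, for some $\delta<z_+-z_-$, it is constant on each of the two squares $[z_\pm,z_\pm+\delta]\times[y_0,y_0+\delta]$. On these squares, $\cL(x,m;y,t)-\cL(z_\pm,m;y,t)$ does not depend on $y$.

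Choose $I_\pm\subseteq[z_\pm,z_\pm+\delta]$ with rational endpoints. By \eqref{e.shape}, there is an integer $K$ with
$$
\cL(x,m;y,t)+2|x|\le\cL(x',m;y,t)+K
$$
for all $x\in\R$, $x'\in I_-\cup I_+$ and $y\in[y_0,y_0+\delta]$. Take $j$ satisfying \eqref{e.peak}. For these $y$, the supremum defining $h_{m,t}b_j^\pm(y)$ is attained in $I_\pm$. So $h_{m,t}b_j^\pm-\cL(z_\pm,m;\cdot,t)$ is constant on $[y_0,y_0+\delta]$, as required. For $[y_0-\delta,y_0]$, use $\kappa_-$ and the squares $[z_\pm-\delta,z_\pm]\times[y_0-\delta,y_0]$. \qed

\subsection{The shock measure}
{\bf Proof of Theorem~\ref{t.plane}.} Theorem~\ref{t.main} applies to $v=\cL(x_2,s;\cdot,t)-\cL(x_1,s;\cdot,t)$. By Lemma~\ref{l.disj}, $\Disj_{s,t}(x_1,x_2)$ differs from $\LV(v)$ by a countable set. This gives the first equality. By \eqref{e.shape}, $v$ is unbounded, so the statement about dimension follows from the equalities.

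For the planar equalities, fix $R$ and a rational $m\in(s,t)$, and use \eqref{e.rank}. For $i<j$, set
$$
u_{ij}=F_j-F_i,\qquad v_{ij}=G_j-G_i,\qquad\hat u_{ij}(x)=-u_{ij}(-x).
$$
These are continuous non-decreasing surjections of $\R$. Let $E_{ij}$ be the set of $(x,y)\in(-R,R)^2$ with $\kappa_-=i$ and $\kappa_+=j$. On this set, $v_{ij}(y)=\hat u_{ij}(-x)$. Let $\mu_{ij}$ be the image of Lebesgue measure under
$$
\Gamma_{ij}(\ell)=\big(-\hat u_{ij}^{-1}(\ell),\,v_{ij}^{-1}(\ell)\big).
$$

\emph{Step 1: $\mu_{ij}$ is the restriction of $\cH$ to $\Gamma_{ij}(\R)$.} Proposition~\ref{p.patch} applies to $v_{ij}$. We also apply it, with a second independent sequence of stationary pairs, to
$$
\hat u_{ij}=\hat\cL(-z_i,-m;\cdot,-s)-\hat\cL(-z_j,-m;\cdot,-s).
$$
The two resulting families of stationary evolutions are independent, since they use $\cL$ after and before time $m$. So Proposition~\ref{p.core} with $d=2$ almost surely holds for every rational $m$ and every choice of one member from each family.

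Off a locally finite set of levels $\ell$, the function $\hat u_{ij}^{-1}(\ell)+v_{ij}^{-1}(\ell)$ therefore agrees locally with $\sigma(\ell/2)$, for some $\sigma$ covered by that proposition. Both inverses are increasing, so $(x,y)\mapsto y-x$ is an isometry from $\Gamma_{ij}(\R)$, with the $\ell^1$ metric, into $\R$. Hence $\cH(\Gamma_{ij}(A))=|A|$ for Borel $A$.

\emph{Step 2: on $(-R,R)^2$, $\mu_{s,t}=\sum_{i<j}\mu_{ij}(\,\cdot\cap E_{ij})$.} Let $\nu=\dd(F_N-F_1)$, and let $\rho_i$ be the density of $\dd(F_i-F_1)$ with respect to $\nu$. Thus $\dd u_{ij}=(\rho_j-\rho_i)\,\dd\nu$. For each $y$, the index $\kappa_+(\cdot,y)$ is a step function. So a rectangle $Q=(a,a']\times(b,b']$ in the square satisfies
\begin{equation}\label{e.rho}
\mu_{s,t}(Q)=\int_a^{a'}\big(\rho_{\kappa_+(x,b')}(x)-\rho_{\kappa_+(x,b)}(x)\big)\,\dd\nu(x).
\end{equation}
Call a value of a monotone function \emph{flat} if it is taken more than once. There are countably many flat values, and $\dd u_{ij}$ gives no mass to a level set of $u_{ij}$. So, for $\nu$-almost every $x$, we have $\rho_i(x)=\rho_j(x)$ whenever $-u_{ij}(x)$ is a flat value of $v_{ij}$.

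Fix such an $x$. Given $y$, let $i=\kappa_-(x,y)$, and let $l=\kappa_+(x,y-)$ be the left limit. The index $l$ is maximizing on some $[y-\delta,y]$, so $l\ge i$. If $l>i$, then the non-decreasing function $u_{il}(x)+v_{il}$ is non-negative on this interval and zero at $y$. It then vanishes on the interval. In either case, $\rho_l(x)=\rho_i(x)$.

The right-continuous step function $y\mapsto\rho_{\kappa_+(x,y)}(x)$ thus jumps at each $y$ by $\rho_{\kappa_+(x,y)}(x)-\rho_{\kappa_-(x,y)}(x)$. Summing the jumps in \eqref{e.rho} gives
$$
\mu_{s,t}(Q)=\sum_{i<j}\int\#\{y:(x,y)\in Q\cap E_{ij}\}\,\dd u_{ij}(x).
$$
Substitute $x=-\hat u_{ij}^{-1}(\ell)$. Unless $\ell$ is a flat value of $v_{ij}$, the only $y$ that can be counted is $v_{ij}^{-1}(\ell)$. So the integral is $\mu_{ij}(Q\cap E_{ij})$.

\emph{Step 3: conclusion.} The sets $E_{ij}$ are disjoint. By Steps 1 and 2, $\mu_{s,t}$ on the square is the restriction of $\cH$ to $\Gamma=\bigcup_{i<j}(E_{ij}\cap\Gamma_{ij}(\R))$. In particular, $\Gamma\setminus\supp\mu_{s,t}$ is $\cH$-null. Since $\supp\mu_{s,t}\subseteq\Disj_{s,t}$, it remains to show that the square contains only countably many points of $\Disj_{s,t}\setminus\Gamma$.

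At such a point $(x,y)$, the leftmost and rightmost geodesics do not meet during $(s,t)$. So $(x,y)$ lies in some $E_{ij}$, and $y\in\Disj_{m,t}(z_i,z_j)$. The level $\ell=v_{ij}(y)=\hat u_{ij}(-x)$ is flat for one of the two functions, since otherwise $(x,y)=\Gamma_{ij}(\ell)$. For each of these countably many levels, Lemma~\ref{l.disj}(2) leaves countably many choices of $y$. Applied to $\hat\cL$, it leaves countably many choices of $x$. \qed

\subsection{The probability of disjoint geodesics with close endpoints}
Here we prove Theorem~\ref{t.rare}. Let $\cA_1>\cA_2>\cdots$ be the parabolic Airy line ensemble. For continuous curves $f=(f_1,f_2,\dots)$ and $x,y\ge0$, write $\hat f(r)=f(-r)$ and
\begin{gather*}
L^f_j(y)=\max_{0=y_j\le\dots\le y_0=y}\ \sum_{i=1}^j\big(f_i(y_{i-1})-f_i(y_i)\big),\\
S^f_k(x,y)=\max_{j\le k}\big(L^{\hat f}_j(x)+f_j(0)+L^f_j(y)\big).
\end{gather*}
Path crossing shows that $L^f_j-L^f_i$ is non-decreasing for $i<j$. So the greatest maximizing index is non-decreasing in $x$ and in $y$. We use three further inputs.

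\begin{enumerate}
\item[(A)] \cite[Theorem 1.1]{DS} There is a coupling in which $\cS=S^{\cA}_\infty$ on $[0,\infty)^2$.
\item[(B)] \cite[Theorem 1.8]{DaWiener} For each $k$, there is a \emph{finite} measure $\nu_k$ such that the law of $(\cA_1,\dots,\cA_k)$ on $[-1,1]$ is
$$
\int\PP_{a,b}\big(\,\cdot\,\cap\{B_1>\dots>B_k>g\}\big)\,\dd\nu_k(a,b,g).
$$
Here $a,b\in\R^k$ are strictly decreasing, and $g$ is continuous with $g(-1)<a_k$ and $g(1)<b_k$. Under $\PP_{a,b}$, the $B_i$ are independent Brownian bridges of variance two from $a_i$ to $b_i$. (We have moved the interval in \cite{DaWiener} by stationarity.)
\item[(C)] \cite[Corollary 1.3]{Wu} For all $j$ and all intervals $I\subseteq[-1,1]$, $\PP\big(\osc(\cA_j,I)>K|I|^{1/2}\big)\le Ce^{-cK^2}$, with universal constants.
\end{enumerate}
That disjoint geodesics force a near touch of the top curves is Hammond's idea \cite{HaExp}. The use of (A) to study disjointness, and of (C) to control the maximizing index, comes from \cite{DS}. What we add is an exact limit for the curves near a touch, and an error bound of smaller order.

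Let $\Pi$ be orthogonal projection of $\R^k$ onto the hyperplane $\sum x_i=0$. Let $\W$ be the chamber $x_1>\dots>x_k$ in this hyperplane, and let $V(x)=\prod_{i<j}(x_i-x_j)$. Set
$$
X_\e(r)=\e^{-1/2}\,\Pi(\cA_1,\dots,\cA_k)(\e r),\qquad r\in[-1,1].
$$
Under $\E_w$, let $\beta$ be a two-sided Brownian motion of variance two in the hyperplane, with $\beta(0)=w$. For a functional $\Psi\ge0$ of paths $[-1,1]\to\W$, set
$$
\mathbb M_k(\Psi)=\int_\W\E_w\big[\Psi(\beta)V(\beta(-1))V(\beta(1));\ \beta([-1,1])\subset\W\big]\,\dd w .
$$

\begin{lemma}\label{l.touch}
For $k\ge2$ there is a finite $\theta_k$ with the following property. Suppose that $\Psi$ is measurable and that $0\le\Psi(\beta)\le C\omega\,\mathbf 1_{|\beta(0)|\le C\omega}$, where $\omega=1+\sup_{[-1,1]}|\beta-\beta(0)|$. Then
$$
\lim_{\e\searrow0}\e^{-(k^2-1)/2}\,\E\Psi(X_\e)=\theta_k\mathbb M_k(\Psi)<\infty .
$$
\end{lemma}
{\bf Proof.} Fix $(a,b,g)$ in (B). The process $Y=\Pi B$ is a bridge from $a'=\Pi a$ to $b'=\Pi b$. It is independent of the average $\bar B$ of the coordinates. Let $\Theta(Y)=\PP_{a,b}(\bar B+Y_k>g\mid Y)$. For given $Y$, the minimum of $\bar B+Y_k-g$ has no atom at zero. Indeed, $\bar B$ is a Gaussian multiple of $1-|r|$ plus an independent process, and at most one multiple makes this minimum zero. Hence $\Theta$ is continuous in the uniform norm.

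Let $p_t$ be the transition density of $\beta$, and $q_t$ that of $\beta$ killed on leaving $\W$. By the Markov property at $\pm\e$ and scaling, the contribution of $(a,b,g)$ to $\E\Psi(X_\e)$ is
\begin{equation}\label{e.contrib}
\e^{\frac{k-1}2}\int_\W\E_w\bigg[\Psi(\beta)\,\Theta_\e\,\frac{q_{1-\e}(a',\sqrt\e\beta(-1))\,q_{1-\e}(b',\sqrt\e\beta(1))}{p_2(a',b')};\ \beta([-1,1])\subset\W\bigg]\dd w .
\end{equation}
Here $\Theta_\e\in[0,1]$ is the mean of $\Theta(Y)$ when $Y(r)=\sqrt\e\beta(r/\e)$ on $[-\e,\e]$ and the two outer parts of $Y$ are bridges conditioned to stay in $\W$.

Identify vectors with diagonal matrices. The Karlin--McGregor and Harish-Chandra--Itzykson--Zuber formulas give
$$
q_t(x,y)=c\,t^{-(k^2-1)/2}\,V(x)V(y)\int e^{-\|x-UyU^*\|^2/4t}\,\dd U,
$$
with Haar measure on the unitary group and the Hilbert--Schmidt norm. The quotient in \eqref{e.contrib} is thus asymptotic to $\e^{k(k-1)/2}V(\beta(-1))V(\beta(1))$ times a function of $(a,b)$ alone. A conditioned bridge from $x$ to $y$ is the eigenvalue process of a traceless Hermitian Brownian bridge from $x$ to a random conjugate of $y$. It therefore converges in law as $y\to0$. So $\Theta_\e$ has a limit that does not depend on $\beta$. The powers of $\e$ add to $(k^2-1)/2$, and it remains to justify taking the limit under the integrals.

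For $x,y\in\W$, the Hoffman--Wielandt inequality gives $\|x-UyU^*\|^2\ge|x-y|^2\ge\frac34|x|^2-3|y|^2$. Since $a',b'\in\W$, we have $\langle a',b'\rangle\ge0$, and so $p_2(a',b')\ge ce^{-(|a'|^2+|b'|^2)/8}$. Since $V(x)e^{-|x|^2/16}$ is bounded, for $\e\le\e_0\le1/2$ the quotient is at most
$$
C\e^{k(k-1)/2}\,V(\beta(-1))V(\beta(1))\,e^{\e_0(|\beta(-1)|^2+|\beta(1)|^2)},
$$
uniformly in $(a,b)$. Where $\Psi>0$, the quantities $|w|$ and $|\beta(\pm1)|$ are at most $C\omega$. The law of $\omega$ does not depend on $w$ and has a Gaussian tail. As $\nu_k$ is finite, dominated convergence applies once $\e_0$ is small. \qed

\begin{lemma}\label{l.trunc}
In the coupling (A), for each $k\ge2$, the probability that $\cS$ and $S_k^\cA$ differ somewhere on $[0,\e]^2$ is at most $\e^{k(k+2)/2-o(1)}$.
\end{lemma}
{\bf Proof.} Tile $[-\e,\e]$ by $2j$ intervals of length $\e/j$. Let $\omega_j$ be the greatest oscillation of any of $\cA_1,\dots,\cA_j$ on any tile. A sum defining $L_j$ splits into at most $2j$ increments, each of one curve within one tile. So $|L_j|\le2j\omega_j$ and $|L_1|\le j\omega_j$ on $[0,\e]$, for both $\cA$ and $\hat\cA$. If the sheets differ, then some index $j>k$ beats the index one, and hence $\cA_1(0)-\cA_j(0)\le6j\omega_j$.

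Fix $\eta\in(0,1/10)$. By (C), $\PP(\omega_j>(\e/j)^{1/2-\eta})\le Cj^2\exp(-c(j/\e)^{2\eta})$. The sum over $j$ decays faster than any power of $\e$. We may thus suppose that
$$
\cA_1(0)-\cA_j(0)\le6\e^{1/2-\eta}j^{1/2+\eta}\qquad\text{for some }j>k.
$$
If $j>\e^{-\eta}$ and $\e$ is small, this forces $\cA_1(0)\le-j^{3/5}$ or $\cA_j(0)\ge-2j^{3/5}$. Each event has probability at most $Ce^{-cj}$. For the first, use the Tracy--Widom lower tail. For the second, the number of points of the determinantal Airy process above $-2j^{3/5}$ is a sum of independent Bernoulli variables with mean $O(j^{9/10})$. These indices are therefore negligible too.

If $k<j\le\e^{-\eta}$, then $\cA_1(0)-\cA_{k+1}(0)\le6\e^{1/2-2\eta}$. Lemma~\ref{l.touch}, with $k+1$ curves and the indicator of $\beta_1(0)-\beta_{k+1}(0)\le1$, gives $\PP(\cA_1(0)-\cA_{k+1}(0)\le\delta)=O(\delta^{k(k+2)})$. Since $\eta$ is arbitrary, the lemma follows. \qed

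{\bf Proof of Theorem~\ref{t.rare}.} A \emph{$k$-chain} of a function of two variables consists of $x_1<\dots<x_k$ and $y_1<\dots<y_k$ such that the increment on each $[x_i,x_{i+1}]\times[y_i,y_{i+1}]$ is positive. Let $P_k(\e)$ be the probability that $\cS$ has a $k$-chain in $[0,\e]^2$. We claim that
\begin{equation}\label{e.sandwich}
P_k(\e)\le\PP(\MD(\e)\ge k)\le P_k(\e')\qquad\text{for all }\e'>\e .
\end{equation}
The first inequality follows from \eqref{e.cross}. For the second, restrict $k$ disjoint geodesics to $[\delta,1-\delta]$. By Theorem~\ref{t.geo}(4) and \eqref{e.cross}, their endpoints form a $k$-chain of $\cL(\cdot,\delta;\cdot,1-\delta)$. Given $\eta>0$, this chain lies in $[-\eta,\e+\eta]^2$ for all small $\delta$. Such a chain exists with probability $P_k((\e+2\eta)(1-2\delta)^{-2/3})$, so Fatou's lemma proves \eqref{e.sandwich}.

Adding one function to every curve of $f$ does not change the increments of $S^f_k$. So the increments of $S^\cA_k$ in $[0,\e]^2$ are $\e^{1/2}$ times those of $S_k^{X_\e}$ in $[0,1]^2$. Let $\Psi_k(\beta)$ indicate that $S^\beta_k$ has a $k$-chain in $[0,1]^2$. If one index is maximizing at two consecutive points of a chain, the increment between them is at most zero. The greatest maximizing index must therefore increase strictly along the chain, and it reaches $k$. This forces $\beta_1(0)-\beta_k(0)\le C\omega$, so Lemma~\ref{l.touch} applies to $\Psi_k$. With Lemma~\ref{l.trunc}, it gives
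$$
P_k(\e)=\big(\theta_k\mathbb M_k(\Psi_k)+o(1)\big)\,\e^{(k^2-1)/2}.
$$
By \eqref{e.sandwich}, the limit $C_k$ exists and equals $\theta_k\mathbb M_k(\Psi_k)<\infty$. It is positive by \eqref{e.DS}.

It remains to find $C_2$. The process $\xi=(\beta_1-\beta_2)/2$ is a standard Brownian motion. Let $\rho=\xi(0)$, and let $m_-$ and $m_+$ be its minima on $[-1,0]$ and $[0,1]$. Directly from the definition, the increment of $S_2^\beta$ on $[0,1]^2$ is
$$
\Phi=2(\rho-m_--m_+)^+,\qquad\text{and}\qquad\Psi_2=\mathbf 1_{\Phi>0}.
$$
Lemma~\ref{l.touch} applies to $\Phi$ as well. Since $\cS(x,y)+(x-y)^2$ has the same law for all $(x,y)$, we have $\E\mu_{0,1}([0,\e]^2)=2\e^2$. Each $\cS(x,x+\cdot)$ has the law of $\cA_1$, so (C) shows that $\mu_{0,1}([0,\e]^2)$ and $\e^{1/2}\Phi(X_\e)$ have $L^2$ norm $O(\e^{1/2})$. By Lemma~\ref{l.trunc}, they differ with probability at most $\e^{4-o(1)}$. Their means thus differ by $o(\e^2)$. Hence $\theta_2\mathbb M_2(\Phi)=2$, and
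$$
C_2=2\,\mathbb M_2(\Psi_2)/\mathbb M_2(\Phi).
$$
Let $\bar F(r)=\PP(|B(1)|>r)$ for a standard Brownian motion $B$. Reflection and optional stopping give, for $0<u<\rho$,
$$
\Lambda_\rho(u):=\E\big[\xi(1);\,0<m_+\le u\,\big|\,\xi(0)=\rho\big]=u\,\bar F(\rho-u).
$$
We have $\int_0^\infty\bar F=\sqrt{2/\pi}$ and $\int_0^\infty u\bar F(u)\,\dd u=1/2$. Substituting $\rho=u+w$, we find that $\mathbb M_2(\Psi_2)$ and $\mathbb M_2(\Phi)$ are a common multiple of, respectively,
\begin{align*}
\int_0^\infty\!\!\int_0^\rho\Lambda_\rho(\rho-u)\Lambda_\rho'(u)\,\dd u\,\dd\rho&=\int_0^\infty\!\!\int_0^\infty w\bar F(u)\big(\bar F(w)-u\bar F'(w)\big)\,\dd u\,\dd w=\sqrt{2/\pi},\\
2\int_0^\infty\!\!\int_0^\rho\Lambda_\rho(\rho-u)\Lambda_\rho(u)\,\dd u\,\dd\rho&=2\int_0^\infty\!\!\int_0^\infty w\bar F(u)\,u\bar F(w)\,\dd u\,\dd w=1/2 .
\end{align*}
Therefore $C_2=4\sqrt{2/\pi}$. \qed

\end{document}
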